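\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Asymptotic stability in the Boussinesq system]{A short proof of asymptotic stability in the two-dimensional Boussinesq system with kinematic viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Park's theorem that strictly decreasing hydrostatic equilibria of the viscous, non-diffusive Boussinesq system in a no-slip channel are stable in $H^4$, and that the density converges to its vertical rearrangement at the rate $t^{-1}$. Our unknown is the height of a particle above its position in the rearranged state. For this unknown the usual isotropic commutator estimate is sufficient, and stability and decay follow together from Gr\"onwall's inequality for a single functional. We also identify the compatibility condition that is necessary and sufficient for the $H^4$ bound on the velocity to hold down to the initial time.
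\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\Omega=\TT\times(0,1)$, where $\TT=\mathbb R/2\pi\mathbb Z$. We consider the Boussinesq system with unit viscosity and gravity,
\begin{equation}\label{B}
\begin{cases}
\rho_t+u\cdot\nabla\rho=0,\\
u_t+u\cdot\nabla u=-\nabla p-\rho e_2+\Delta u,\\
\nabla\cdot u=0,
\end{cases}
\qquad u|_{\partial\Omega}=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
Every density $\rho_s(x_2)$ gives a hydrostatic equilibrium $(\rho_s,0)$. We are concerned with those for which
\begin{equation}\label{profile}
\gamma:=\inf_{[0,1]}(-\rho_s')>0,\qquad \rho_s'\in H^4(0,1).
\end{equation}

\subsection{Overview of earlier work}
Global regularity for \eqref{B} in bounded domains is studied in \cite{HKZ,AJ}. The long-time behavior near affine profiles was investigated in \cite{DWZZ,JK} for stress-free walls, in \cite{TWZZ} on the torus, and in \cite{CCL} with damping in place of viscosity.

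For no-slip walls, Dalibard, Guillod and Leblond \cite{DGL} proved the stability of an affine profile in the Stokes transport system, which is \eqref{B} without inertia. Park \cite{ParkStokes} extended this to general profiles and $H^4$ perturbations by using the potential energy. He then treated the full system \eqref{B} in \cite[Theorem 1.3]{Park}. That theorem is the subject of this paper, and we know of no other proof of it. (The instability result of \cite{Park} is a separate statement, which we do not discuss.) Related recent results concern the porous media equation \cite{BJPW,BMN,BCSW} and the primitive equations \cite{LW}.

\subsection{Observations on the energy structure}
The potential and kinetic energies
\[
E_P(\rho)=\int_\Omega\rho x_2\,dx,\qquad E_K(u)=\frac12\int_\Omega|u|^2dx
\]
satisfy
\begin{equation}\label{balance}
\frac{d}{dt}\big(E_P(\rho)+E_K(u)\big)=-\|\nabla u\|_{L^2}^2 .
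\end{equation}
The vertical rearrangement $\rho^*$ is the nonincreasing function of $x_2$ that has the same distribution as $\rho$. It does not change along the flow.

The proof in \cite{Park} estimates $\theta=\rho-\rho_s$. The horizontal mean of $\theta$ does not decay, and the equation for $\theta$ has the variable coefficient $\rho_s'$. As a result, the $H^4$ estimate there needs an anisotropic commutator lemma from \cite{ParkStokes} and a separate, faster decay estimate for $u_2$. We use instead
\begin{equation}\label{defh}
z(x)=\frac1{2\pi}\big|\{y\in\Omega:\rho(y)>\rho(x)\}\big|,\qquad h=x_2-z .
\end{equation}
Thus $z$ is the height at which a particle would lie if the fluid were sorted by density, and $h$ is its displacement from that height. This choice removes both difficulties. First, $z$ is transported, so that for every profile
\begin{equation}\label{heq}
h_t+u\cdot\nabla h=u_2 .
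\end{equation}
Second, $h$ has a zero on every horizontal circle. Hence $\partial_1h$ controls all of $h$ in $L^2$, including its mean.

Put $a=\|u\|_{H^1}+\|u_t\|_{H^2}$, $b=\|\partial_1\Delta h\|_{L^2}$ and $m=\|\Delta^2h\|_{L^2}$. Let $\cE$ be the energy in excess of $E_P(\rho^*)$, plus a small multiple of $\|\nabla u_t\|_{L^2}^2$. We will show that small solutions satisfy
\[
\cE'\le-ca^2,\qquad \cE\le Ca(a+b),\qquad (m^2)'+cb^2\le C\big(am+a^{3/4}m^{5/4}\big).
\]
By Young's inequality, $\cL=(t+L)^2\cE+Km^2$ then obeys $\cL'\le C(t+L)^{-6/5}\cL$ for suitable constants $K$ and $L$. So $\cL$ is bounded, which gives both stability and decay.

Several ingredients come from earlier work. The function $z$ is the reference height of oceanography \cite{WLRD}, and the convexity argument in Section~\ref{sec:h} is the classical one for available potential energy \cite{HM}. Averages of level curves are used to describe $\rho^*$ in \cite{ParkStokes,BJPW,BMN,LW}. A displacement also appears in \cite{BCSW}, as a function of isopycnal coordinates, whereas we keep the Eulerian ones. The use of $\Delta^2$ in the top-order estimate and the persistence of the boundary conditions on $\theta$ are due to \cite{DGL}. Playing the energy balance against the top-order dissipation is the strategy of \cite{ParkStokes,Park}, and is related to the two-tier method of \cite{GT}. Our contribution is to carry out the top-order estimate on $h$ and to close it with one functional.

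\subsection{Main result on asymptotic stability}
Let $\PP$ be the Leray projection. The initial acceleration is
\[
\dot u_0=\PP(\Delta u_0-u_0\cdot\nabla u_0-\rho_0e_2).
\]

\begin{theorem}\label{main}
Let $\rho_s$ satisfy \eqref{profile}. There are $\epsilon_0,C>0$, depending only on $\gamma$ and $\|\rho_s'\|_{H^4}$, with the following property. Suppose that $\rho_0-\rho_s\in H^2_0\cap H^4$, that $u_0\in H^1_0\cap H^4$ is divergence free, and that
\[
\|\rho_0-\rho_s\|_{H^4}+\|u_0\|_{H^4}\le\epsilon\le\epsilon_0 .
\]
Then \eqref{B} has a unique global solution, and for all $t>0$,
\begin{align}
\|\rho(t)-\rho_s\|_{H^4}+\min\{1,t^{3/4}\}\|u(t)\|_{H^4}&\le C\epsilon,\label{T1}\\
E_P(\rho(t))-E_P(\rho_0^*)+E_K(u(t))&\le C\epsilon^2(1+t)^{-2},\label{T2}\\
\|\rho(t)-\rho_0^*\|_{L^2}+\|u(t)\|_{L^2}&\le C\epsilon(1+t)^{-1}.\label{T3}
\end{align}
If $\dot u_0=0$ on $\partial\Omega$, then \eqref{T1} holds without the factor $\min\{1,t^{3/4}\}$.
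\end{theorem}

This is \cite[Theorem 1.3]{Park}, with the hypothesis $u_0\in H_0^2$ weakened to $u_0\in H^1_0$. It departs from the statement printed there at two points. The next two remarks show that both changes are forced.

\begin{remark}[The initial time]
In \cite{Park}, \eqref{T1} is stated without the factor and without a condition on $\dot u_0$. A condition is needed, as is usual for parabolic problems \cite{Temam}. If $\|u(t)\|_{H^4}$ is bounded as $t\to0$, then $u_t$ is bounded in $H^1_0$ and tends to $\dot u_0$ in $L^2$. Hence $\dot u_0\in H^1_0$.

This can fail for data allowed in \cite{Park}. Take $u_0=0$ and $\rho_0=\rho_s+\epsilon\chi(x_2)\cos x_1$, where $0\le\chi\in C_c^\infty(0,1)$ and $\chi\ne0$. Then $\curl\dot u_0=\epsilon\chi\sin x_1$. If $\dot u_0$ vanished on $\partial\Omega$, integration by parts would give the contradiction
\[
0<\int_\Omega(\curl\dot u_0)\,e^{x_2}\sin x_1\,dx=-\int_\Omega\dot u_0\cdot\nabla(e^{x_2}\cos x_1)\,dx=0 .
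\]
\end{remark}

\begin{remark}[The constants]
The statement in \cite{Park} lists $\|\rho_s\|_{H^4}$ as a parameter of the constants, while its proof uses $\|\rho_s'\|_{H^4}$, as we do. The weaker norm is not enough. Take $\rho_s=-x_2+k^{-4}\sin kx_2$, which is bounded in $H^4$ as $k\to\infty$. Take the data above, with $\chi=1$ on $[\frac14,\frac34]$ and $\epsilon$ small and fixed. For $s\in[0.3,0.7]$, the level curve $\{\rho_0=-s\}$ is
\[
x_2=s+\epsilon\cos x_1+k^{-4}\sin\big(k(s+\epsilon\cos x_1)\big)+O(k^{-7}).
\]
Its mean height is $s+o(k^{-4})$, so $\rho_s-\rho_0^*=k^{-4}(\sin kx_2+o(1))$ uniformly on $[\frac13,\frac23]$. Thus $\|\rho_s-\rho_0^*\|_{H^4}\ge c>0$ for large $k$, with $c$ independent of $\epsilon$. But \eqref{T1} and \eqref{T3} bound this norm by $C\epsilon$.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:pre} collects standard tools. Section~\ref{sec:h} establishes the properties of $h$, and Section~\ref{sec:stab} proves Theorem~\ref{main}. The local theory is routine, but we include it in Appendix~\ref{app} in order to cover incompatible data. No result of \cite{ParkStokes,Park} is used.

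\subsection{Notations}
We write $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_\infty$ for the norms of $L^2$, $H^k$ and $L^\infty$ on $\Omega$. Functions of $x_2$ are regarded as functions on $\Omega$. We set $\theta=\rho-\rho_s$, $\curl f=\partial_1f_2-\partial_2f_1$ and $\omega=\curl u$. Positive constants $c,C$ depend only on $\gamma$ and $\|\rho_s'\|_{H^4}$. The notation $X\lesssim Y$ means $X\le CY$, and $X\simeq Y$ means $X\lesssim Y\lesssim X$.

\section{Preliminaries}\label{sec:pre}

\subsection{The Stokes operator and the bilaplacian}
Let $V$ be the space of divergence free fields in $H^1_0$. The projection $\PP$ is bounded on each $H^k$. The Stokes operator $A=-\PP\Delta$ is positive and self-adjoint on $\PP L^2$, with domain $H^2\cap V$. On this domain $\|Aw\|\simeq\|w\|_2$ and $\|A^{1/2}w\|=\|\nabla w\|$; see \cite{CF}.

We also use classical regularity for the Dirichlet problem \cite{ADN}: for $f\in H^2_0$ and $k=0,1$,
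\begin{equation}\label{bilap}
\|f\|_2\lesssim\|\Delta f\|,\qquad \|f\|_{k+4}\lesssim\|\Delta^2f\|_k .
\end{equation}
It follows that, for $u\in V$ and $k=0,1$,
\begin{equation}\label{ell}
\|u\|_{k+3}\lesssim\|\Delta\omega\|_k+\|u\| .
\end{equation}
Indeed, $u=(-\partial_2\psi,\partial_1\psi)$, where $\psi=0$ on the lower wall and $\psi$ equals a constant $\ell$ on the upper wall, with $|\ell|\lesssim\|u\|$. Apply \eqref{bilap} to $\psi-\ell(3x_2^2-2x_2^3)\in H^2_0$, whose bilaplacian is $\Delta\omega$.

\subsection{Products and compositions}
We use freely the embedding $H^4\subset C^2(\overline\Omega)$, interpolation between the spaces $H^k$, and the bound $\|fg\|_j\lesssim\|f\|_k\|g\|_j$ for $k\ge2$ and $0\le j\le k$. We also need the Gagliardo--Nirenberg and Moser inequalities (see \cite[Chapter 13]{Taylor})
\begin{gather}
\|\nabla f\|_\infty\lesssim\|f\|_1^{2/3}\|f\|_4^{1/3}\lesssim\|f\|^{1/2}\|f\|_4^{1/2},\label{GN}\\
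\|\Delta^2(u\cdot\nabla f)-u\cdot\nabla\Delta^2f\|\lesssim\|\nabla u\|_\infty\|f\|_4+\|u\|_4\|\nabla f\|_\infty .\label{Moser}
\end{gather}

\begin{lemma}\label{comp}
Let $\zeta\in H^4$ be constant on each wall, with $\|\nabla\zeta\|_3\lesssim1$ and $|\partial_2\zeta|\ge c$. Then $\Phi=(x_1,\zeta)$ is a $C^2$ diffeomorphism of $\Omega$ onto a channel $\Omega'=\TT\times I$, and
\begin{equation}\label{comp1}
\|f\circ\Phi\|_k\simeq\|f\|_{H^k(\Omega')},\qquad 0\le k\le4 .
\end{equation}
If $G'\in H^4(I)$ and $f\in H^2_0\cap H^4$ has sufficiently small norm, then $G(\zeta+f)-G(\zeta)\in H^2_0$ and
\begin{equation}\label{comp2}
\|G(\zeta+f)-G(\zeta)\|_4\lesssim\|G'\|_{H^4(I)}\|f\|_4 .
\end{equation}
\end{lemma}

\begin{proof}
The Jacobian $|\partial_2\zeta|$ is bounded above and below, which gives \eqref{comp1} for $k=0$. The matrix $\nabla\Phi$ and its inverse are bounded in $H^3$. Hence $\|\nabla(f\circ\Phi)\|_j\simeq\|(\nabla f)\circ\Phi\|_j$ for $j\le3$, and \eqref{comp1} follows by induction. For \eqref{comp2}, write the difference as $f\int_0^1G'(\zeta+sf)\,ds$ and apply \eqref{comp1} with $\zeta+sf$ in place of $\zeta$.
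\end{proof}

\subsection{Local solutions}
The following statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{local}
There is $T_0\in(0,1]$, depending only on $\|\rho_s'\|_{H^4}$, with the following property. If $u_0\in V$ and $\eta:=\|\theta_0\|_4+\|u_0\|_3\le1$, then \eqref{B} has a unique solution with $(\theta,u)\in C([0,T_0];H^4\times H^2)$, and
\begin{equation}\label{loc}
\|\theta(t)\|_4+t^{3/4}\big(\|u(t)\|_4+\|u_t(t)\|_2\big)\lesssim\eta .
\end{equation}
If $\dot u_0=0$ on $\partial\Omega$ and $\eta:=\|\theta_0\|_4+\|u_0\|_4\le1$, the factor $t^{3/4}$ can be omitted.
\end{proposition}

In particular, $u$ is continuous in $H^3$ for $t>0$. Moreover, as observed in \cite{DGL}, the condition $\theta\in H^2_0$ persists in time. On the walls we have $u=0$, so $\theta_t=0$ and $\partial_1\rho=0$ there. We also have $\partial_2u_2=-\partial_1u_1=0$ on the walls, and hence $\partial_2\theta_t=-\partial_2u\cdot\nabla\rho=0$.

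\section{The vertical displacement and the potential energy}\label{sec:h}
Time plays no role in this section. Recall $z$ and $h$ from \eqref{defh}.

\begin{lemma}\label{disp}
Let $\theta=\rho-\rho_s\in H^2_0\cap H^4$, with $\|\theta\|_4$ sufficiently small. Then $h\in H^2_0\cap H^4$, $\rho=\rho^*(z)$, $(\rho^*)'\le-\gamma/2$, and
\begin{gather}
\|h\|_4+\|\rho^*-\rho_s\|_4\simeq\|\theta\|_4,\label{D1}\\
\|h\|\lesssim\|\partial_1h\|,\label{D2}\\
E_P(\rho)-E_P(\rho^*)\simeq\|h\|^2\simeq\|\rho-\rho^*\|^2 .\label{D3}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Proof of \eqref{D1}.} Call a function \emph{small} if it lies in $H^2_0\cap H^4$ and has norm at most $C\|\theta\|_4$. Let $f$ be small and $\Phi=(x_1,x_2+f)$. By \eqref{comp1}, composition with $\Phi$ or $\Phi^{-1}$ preserves smallness. In particular, $\Phi^{-1}=(x_1,x_2-f\circ\Phi^{-1})$ is a map of the same type.

Let $r=\rho_s^{-1}(\rho)$. Since $(\rho_s^{-1})'\circ\rho_s=1/\rho_s'$, \eqref{comp1} bounds $(\rho_s^{-1})'$ in $H^4$. By \eqref{comp2}, the function $r-x_2=\rho_s^{-1}(\rho_s+\theta)-\rho_s^{-1}(\rho_s)$ is small. Let $(x_1,Y)$ be the inverse of $(x_1,r)$, and set
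\[
F(s)=\frac1{2\pi}\int_\TT Y(x_1,s)\,dx_1=\frac1{2\pi}|\{r<s\}| .
\]
Then $Y-x_2$, $F-x_2$ and $F^{-1}-x_2$ are small. By definition $z=F(r)$, so $h=(x_2-r)-(F-\mathrm{id})(r)$ is small, and
\begin{equation}\label{equi}
|\{z<s\}|=2\pi s,\qquad 0\le s\le1 .
\end{equation}
Thus $z$ and $x_2$ have the same distribution. Since $\rho=\rho_s(F^{-1}(z))$, we conclude that $\rho^*=\rho_s\circ F^{-1}$ and $\rho=\rho^*(z)$. By \eqref{comp2}, $\rho^*-\rho_s$ is small, and in particular $(\rho^*)'\le-\gamma/2$. This proves one half of \eqref{D1}. The other half follows from Lemma~\ref{comp} and the identity
\[
\theta=(\rho^*-\rho_s)(z)+\rho_s(x_2-h)-\rho_s(x_2).
\]

\textbf{Proof of \eqref{D2}.} Fix $s\in(0,1)$. If $h(\cdot,s)>0$ on $\TT$, then $z(\cdot,s)<s$. As $\partial_2z>0$, the set $\{z<s\}$ would contain a neighborhood of $\{x_2\le s\}$, contrary to \eqref{equi}. In the same way, $h(\cdot,s)<0$ on $\TT$ is impossible. So $h(\cdot,s)$ has a zero, and \eqref{D2} is Poincar\'e's inequality on each circle.

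\textbf{Proof of \eqref{D3}.} Let $R'=\rho^*$. By \eqref{equi}, $E_P(\rho^*)=\int\rho^*(z)z\,dx$ and $\int R(z)\,dx=\int R(x_2)\,dx$. Since $x_2=z+h$,
\[
E_P(\rho)-E_P(\rho^*)=\int_\Omega\rho^*(z)h\,dx=\int_\Omega\big(R(z)+R'(z)h-R(z+h)\big)dx .
\]
We have $-R''\simeq1$, so the integrand is comparable to $h^2$. Also $|\rho-\rho^*|=|R'(z)-R'(z+h)|\simeq|h|$.
\end{proof}

\section{Asymptotic stability for decreasing stratified densities}\label{sec:stab}
Until Section~\ref{sec:end}, we consider a solution on an interval $[t_0,T]$ with $t_0>0$. It has the regularity given by Proposition~\ref{local}, and we assume
\begin{equation}\label{boot}
\theta(t)\in H^2_0,\qquad \|\theta(t)\|_4+\|u(t)\|_3\le\delta .
\end{equation}
Here $\delta\in(0,1]$ is a sufficiently small constant, depending only on $\gamma$ and $\|\rho_s'\|_{H^4}$.

The distribution of $\rho$ is conserved. Hence $\rho^*=\rho_0^*$, the function $z$ is a fixed function of $\rho$, and \eqref{heq} holds. Set
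\[
g=\partial_1h,\qquad a=\|u\|_1+\|u_t\|_2,\qquad b=\|\Delta g\|,\qquad m=\|\Delta^2h\| .
\]
Both $h$ and $g$ lie in $H^2_0$. So \eqref{bilap} and \eqref{D1} give
\[
b\simeq\|g\|_2,\qquad m\simeq\|h\|_4,\qquad b\lesssim m\lesssim1 .
\]
Differentiating $\rho=\rho^*(z)$ and using \eqref{comp1}, we find
\begin{equation}\label{n}
\partial_1\rho=ng,\qquad n:=-(\rho^*)'(z)\ge\gamma/2,\qquad\|n\|_3\lesssim1 .
\end{equation}
Finally, the curl of the momentum equation reads
\begin{equation}\label{vort}
\Delta\omega=\partial_1\rho+q,\qquad q:=\curl(u_t+u\cdot\nabla u).
\end{equation}

\subsection{Estimates for the velocity}

\begin{lemma}\label{vel}
We have
\begin{gather}
\|q\|_1\lesssim a,\qquad \|h\|^2\lesssim ab,\qquad \|g\|_1\lesssim a^{1/4}b^{3/4},\label{V1}\\
\|u\|_4\lesssim a+a^{1/4}b^{3/4},\qquad \|u\|_3\lesssim\|u\|+\|\nabla u_t\|+m .\label{V2}
\end{gather}
\end{lemma}

\begin{proof}
By interpolation, $\|u\cdot\nabla u\|_2\lesssim\|u\|_2\|u\|_3\lesssim\|u\|_1\|u\|_4$. So \eqref{ell}, \eqref{n} and \eqref{vort} give $\|u\|_4\lesssim a+\|g\|_1+\delta\|u\|_4$, that is,
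\[
\|u\|_4\lesssim a+\|g\|_1 .
\]
Since $\|u\|_1\le\min\{a,1\}$ and $\|g\|_1\lesssim1$, it follows that $\|q\|_1\lesssim a+\|u\|_1(a+\|g\|_1)\lesssim a$.

Next, test \eqref{vort} with $g\in H^2_0$:
\[
\frac\gamma2\|g\|^2\le\int_\Omega g\,\partial_1\rho\,dx=\int_\Omega(\omega\Delta g-qg)\,dx\lesssim ab .
\]
With \eqref{D2} and $\|g\|_1^2\lesssim\|g\|\,b$, this proves \eqref{V1} and the bound on $\|u\|_4$. Lastly, \eqref{ell} with $k=0$ gives $\|u\|_3\lesssim\|u\|+\|g\|+\|u_t\|_1+\delta\|u\|_3$, and we absorb the last term.
\end{proof}

For a constant $\kappa>0$, define
\[
\cE=E_P(\rho)-E_P(\rho_0^*)+E_K(u)+\kappa\|\nabla u_t\|^2 .
\]

\begin{lemma}\label{low}
For a suitable $\kappa$, we have $\cE'\le-ca^2$ and $0\le\cE\lesssim a^2+ab$.
\end{lemma}

\begin{proof}
The bounds on $\cE$ follow from \eqref{D3} and \eqref{V1}. Differentiating the momentum equation in time gives
\[
u_{tt}+Au_t=\PP f,\qquad f=-u_t\cdot\nabla u-u\cdot\nabla u_t+(u\cdot\nabla\rho)e_2 .
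\]
By \eqref{boot}, $\|f\|\lesssim\delta\|u_t\|_1+\|u\|$. In particular, $u_{tt}\in L^\infty(t_0,T;L^2)$, and we may test with $Au_t$:
\[
\frac d{dt}\|\nabla u_t\|^2+\|Au_t\|^2\le\|f\|^2\le\frac12\|Au_t\|^2+C\|\nabla u\|^2 .
\]
Multiply by a small $\kappa$ and add \eqref{balance}.
\end{proof}

\subsection{Evolution of the high Sobolev norm}

\begin{lemma}\label{high}
We have $(m^2)'+\frac\gamma2b^2\lesssim am+a^{3/4}m^{5/4}$.
\end{lemma}

\begin{proof}
Since $\Delta u_2=\partial_1\omega$, applying $\Delta^2$ to \eqref{heq} and using \eqref{vort} gives
\[
(\partial_t+u\cdot\nabla)\Delta^2h=\partial_1^2\rho+\partial_1q-\cC,\qquad \cC:=\Delta^2(u\cdot\nabla h)-u\cdot\nabla\Delta^2h .
\]
The right side is bounded in $L^2$. The field $u$ is Lipschitz, divergence free and zero on the walls. Hence $m^2$ is absolutely continuous, and
\begin{equation}\label{top}
\frac12(m^2)'=\int_\Omega\partial_1^2\rho\,\Delta^2h\,dx+\int_\Omega(\partial_1q-\cC)\Delta^2h\,dx .
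\end{equation}

In the first integral, $\partial_1^2\rho=\partial_1^2\theta\in H^2_0$, so integration by parts produces no boundary terms. By \eqref{n}, this integral equals
\[
-\int_\Omega\Delta(ng)\Delta g\,dx=-\int_\Omega n|\Delta g|^2dx-\int_\Omega(2\nabla n\cdot\nabla g+g\Delta n)\Delta g\,dx\le-\frac\gamma2b^2+C\|g\|_1b .
\]
Here we used $\nabla n\in L^\infty$, $\Delta n\in L^4$ and $H^1\subset L^4$. By \eqref{V1} and $b\lesssim m$, we have $\|g\|_1b\lesssim b^{3/2}(am)^{1/4}$.

For the second integral, \eqref{GN} and Lemma~\ref{vel} give
\[
\|\nabla u\|_\infty\lesssim a+a^{3/4}b^{1/4},\qquad \|\nabla h\|_\infty\lesssim\min\{m,(ab)^{1/4}m^{1/2}\}.
\]
Inserting these bounds and \eqref{V2} into \eqref{Moser}, we obtain
\[
\|\cC\|\lesssim am+a^{3/4}m^{5/4}+b(am)^{1/2}.
\]
Since $\|\partial_1q\|\lesssim a$ and $m\lesssim1$, \eqref{top} becomes
\[
\frac12(m^2)'+\frac\gamma2b^2\lesssim am+a^{3/4}m^{5/4}+b(am)^{1/2}+b^{3/2}(am)^{1/4}.
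\]
By Young's inequality, the last two terms contribute at most $\frac\gamma4b^2+Cam$.
\end{proof}

\subsection{Decay from a Lyapunov functional}

\begin{proposition}\label{lyap}
There are constants $K,L\ge1$ such that $\cL(t)=(t+L)^2\cE(t)+Km(t)^2$ satisfies $\cL(t)\lesssim\cL(t_0)$ on $[t_0,T]$.
\end{proposition}

\begin{proof}
Let $\tau=t+L$. If $L$ is large, Lemma~\ref{low} and Young's inequality give
\[
(\tau^2\cE)'\le-c\tau^2a^2+C\tau(a^2+ab)\le-\frac c2\tau^2a^2+C_1b^2 .
\]
Choose $K\ge\max\{1,2C_1/\gamma\}$. By Lemma~\ref{high} and Young's inequality again,
\begin{align*}
\cL'&\le-\frac c2\tau^2a^2+C(\tau a)(\tau^{-1}m)+C(\tau a)^{3/4}(\tau^{-3/5}m)^{5/4}\\
&\le C(\tau^{-2}+\tau^{-6/5})m^2\le C\tau^{-6/5}\cL .
\end{align*}
As $\tau^{-6/5}$ is integrable on $(0,\infty)$, Gr\"onwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:end}
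Proposition~\ref{local} gives a solution on $[0,T_0]$. On this interval it satisfies \eqref{T1}, without the factor $\min\{1,t^{3/4}\}$ if $\dot u_0=0$ on $\partial\Omega$. It also satisfies \eqref{T2} and \eqref{T3} there, by \eqref{balance}, \eqref{D1} and \eqref{D3}.

Let $t_0=T_0/2$. By \eqref{loc} and Lemma~\ref{disp},
\[
\cL(t_0)\lesssim\epsilon^2,\qquad\|\rho_0^*-\rho_s\|_4\lesssim\epsilon .
\]
Let $T^*$ be the supremum of the times $T$ such that the solution exists on $[0,T]$ and \eqref{boot} holds on $[t_0,T]$. If $\epsilon_0$ is small, then $T^*\ge T_0$. On $[t_0,T^*)$, Proposition~\ref{lyap} gives $\cL\lesssim\epsilon^2$. By \eqref{D1} and \eqref{V2},
\begin{equation}\label{closed}
\|\theta\|_4+\|u\|_3\lesssim\|\rho_0^*-\rho_s\|_4+m+\cE^{1/2}\lesssim\epsilon .
\end{equation}
For small $\epsilon_0$, the left side is therefore at most $\delta/2$. If $T^*$ were finite, Proposition~\ref{local}, applied at time $T^*-t_0$, would extend the solution beyond $T^*$. By continuity, \eqref{boot} would hold slightly beyond $T^*$, a contradiction. Thus $T^*=\infty$.

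For $t\ge T_0$, the bound $\cL\lesssim\epsilon^2$ gives \eqref{T2}, and then \eqref{D3} gives \eqref{T3}. Finally, apply \eqref{loc} with initial time $t-t_0$. By \eqref{closed}, we get $\|\theta(t)\|_4+\|u(t)\|_4\lesssim\epsilon$, which is \eqref{T1}. \qed

\appendix
\section{Local existence and smoothing}\label{app}
We begin with a smoothing estimate that requires no condition on the tangential trace. If $f=\PP f\in H^1$, then
\begin{equation}\label{semi}
\|e^{-tA}f\|_2\lesssim t^{-3/4}\|f\|_1,\qquad 0<t\le1 .
\end{equation}
To see this, let $\varphi\in\PP L^2$ have norm one, and put $w=e^{-tA}\varphi$. The spectral theorem gives $\|w\|_1\lesssim t^{-1/2}$ and $\|w\|_2\lesssim t^{-1}$. By the trace inequality,
\[
\langle Ae^{-tA}f,\varphi\rangle=\int_\Omega\nabla f:\nabla w\,dx-\int_{\partial\Omega}f\cdot\partial_\nu w\lesssim\|f\|_1\|w\|_1^{1/2}\|w\|_2^{1/2}\lesssim t^{-3/4}\|f\|_1 .
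\]

\begin{proof}[Proof of Proposition~\ref{local}]
Let $\beta=3/4$ in the first case of the proposition, and $\beta=0$ in the second. In both cases
\[
\|e^{-tA}\dot u_0\|_2\lesssim\eta t^{-\beta},
\]
by \eqref{semi} in the first case and because $\dot u_0\in H^2\cap V$ in the second. Let $R$ be large and $RT^{1/4}\le1$. The implicit constants below do not depend on $R$ or $T$.

Let $\cB$ be the set of $U\in W^{1,1}(0,T;H^2\cap V)$ such that $U(0)=u_0$ and
\[
\|U(t)\|_4+\|U_t(t)\|_2\le R\eta t^{-\beta}\quad\text{for a.e. }t .
\]
By weak compactness, $\cB$ is closed in $C([0,T];L^2)$. If $\beta=0$, it contains the constant $u_0$. If $\beta=3/4$, it contains $e^{-tA}u_0$, by \eqref{ell} and by \eqref{semi} applied to $Au_0$. Every $U\in\cB$ satisfies $\sup_t\|U\|_2+\int_0^T\|U\|_4\,dt\lesssim\eta$.

Given $U\in\cB$, solve the following linear problems with data $(\theta_0,u_0)$:
\[
\theta_t+U\cdot\nabla\theta=-\rho_s'U_2,\qquad u_t+Au=\PP N,\quad N:=-U\cdot\nabla U-\theta e_2 .
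\]
Linear transport theory \cite[Chapter 3]{BCD} gives $\theta\in C([0,T];H^4)$ with
\[
\|\theta(t)\|_4\le\Big(\|\theta_0\|_4+C\int_0^T\|U\|_4\,ds\Big)\exp\Big(C\int_0^T\|U\|_4\,ds\Big)\lesssim\eta .
\]
Hence $\|\theta_t\|_1\lesssim\eta$, and
\[
\|N_t\|_1\lesssim\|U\|_2\|U_t\|_2+\eta\lesssim R\eta t^{-\beta},\qquad
\|N\|_2\lesssim\|U\|_2^{3/2}\|U\|_4^{1/2}+\eta\lesssim R^{1/2}\eta t^{-\beta}.
\]
Duhamel's formula $u_t=e^{-tA}\dot u_0+\int_0^te^{-(t-s)A}\PP N_t(s)\,ds$ and \eqref{semi} yield
\[
\|u_t\|_2\lesssim\eta t^{-\beta}+R\eta t^{1/4-\beta}\lesssim\eta t^{-\beta}.
\]
In particular $\|u\|_2\lesssim\eta$. Since $\Delta\omega=\curl(u_t-N)$, \eqref{ell} gives $\|u\|_4\lesssim R^{1/2}\eta t^{-\beta}$. We fix $R$ so large that these bounds imply $u\in\cB$.

Now take two elements of $\cB$, and mark differences with a tilde. The $L^2$ energy estimates give
\[
\frac d{dt}\|\tilde\theta\|\lesssim\|\tilde U\|,\qquad \frac d{dt}\|\tilde u\|^2\lesssim\|\tilde U\|^2+\|\tilde\theta\|^2 .
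\]
So $U\mapsto u$ is a contraction in $C([0,T];L^2)$ when $T=T_0$ is small. Its fixed point solves \eqref{B} and satisfies the stated bounds. The same two inequalities, with $\tilde U=\tilde u$, give uniqueness.
\end{proof}

\end{document}
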